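\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\GB}{\mathrm{GB}_{II}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Probability laws of the Yang-Baxter map $H_I^+$]{Probability laws of the independence preserving Yang-Baxter map $H_I^+$ -- a short proof of the characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An independence preserving (IP) map sends some pair $(X,Y)$ of independent non-Dirac random variables to a pair $(U,V)$ which is again independent. Sasada and Uozumi (2024) found that the quadrirational Yang-Baxter map $F^{(\alpha,\beta)}=H_I^+$ does so for generalized second kind beta ($\GB$) laws. Ko{\l}odziejek, Letac, Piccioni and Weso{\l}owski (2025) proved that for $\alpha\neq\beta$ no other laws are possible.

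We give a short proof of this characterization, assuming nothing about densities, moments or supports. First, by letting $X$ approach $0$, we show that the Laplace transform of $X$ varies regularly and that the law of $U$ is an explicit reweighting of the law of $\beta Y/\alpha$. Next, a symmetry of the map shows that it is also an explicit reweighting of the law of $Y$. Finally, comparing the two expressions gives a scaling equation whose only regularly varying solutions are powers, and the $\GB$ densities are read off.
\end{abstract}

\maketitle

\section{Preliminaries}

Given a map $F$ of two variables, one may ask for which independent non-Dirac $X$ and $Y$ the components of $(U,V)=F(X,Y)$ are independent. When such $X$ and $Y$ exist, $F$ is called independence preserving (IP). The answer is the normal family for $F(x,y)=(x+y,x-y)$, by the Kac-Bernstein theorem \cite{Kac}, and the gamma family for $F(x,y)=(x+y,x/y)$, by the Lukacs theorem \cite{Lukacs}.

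Sasada and Uozumi \cite{SU} showed that a hierarchy of quadrirational Yang-Baxter maps from \cite{PSTV} consists of IP maps. Its two lower levels characterize the generalized inverse Gaussian laws \cite{LW} and the Kummer laws \cite{KW}. The top level is the map $H_I^+$, given for $\alpha,\beta>0$ and $x,y>0$ by
\begin{equation}\label{Fab}
F^{(\alpha,\beta)}(x,y)=\left(\frac{y}{\alpha}\,\frac{\beta+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\beta xy},\;\frac{x}{\beta}\,\frac{\alpha+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\alpha xy}\right).
\end{equation}
The associated laws are the generalized second kind beta laws. For $\gamma>0$ and $|\lambda|<\min\{a,b\}$, the law $\GB(\lambda,a,b;\gamma)$ has density proportional to
\begin{equation}\label{dens}
\frac{x^{b+\lambda-1}}{(1+x)^{b-\lambda}(1+\gamma x)^{a+\lambda}},\qquad x>0.
\end{equation}
We recall the direct result for context; it will not be used.

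\begin{theorem}[\cite{SU}]\label{direct}
If $\alpha,\beta>0$, $|\lambda|<\min\{a,b\}$ and
\begin{equation}\label{XY}
(X,Y)\sim\GB(\lambda,a,b;\alpha)\otimes\GB(-\lambda,a,b;\beta),
\end{equation}
then the law of $(U,V)=F^{(\alpha,\beta)}(X,Y)$ is given by
\begin{equation}\label{UV}
(U,V)\sim\GB(-\lambda,a,b;\alpha)\otimes\GB(\lambda,a,b;\beta).
\end{equation}
\end{theorem}

Our subject is its converse, the main theorem of Ko{\l}odziejek, Letac, Piccioni and Weso{\l}owski.

\begin{theorem}[{\cite[Theorem 1.2]{KLPW}}]\label{charac}
Let $\alpha,\beta>0$ be distinct, and let $X,Y$ be independent non-Dirac random variables with values in $(0,\infty)$. Suppose that the components of $(U,V)=F^{(\alpha,\beta)}(X,Y)$ are independent. Then \eqref{XY} and \eqref{UV} hold for some $a,b,\lambda$ with $|\lambda|<\min\{a,b\}$.
\end{theorem}

The proof in \cite{KLPW} works with three-parameter transforms of hypergeometric type. It passes through a dichotomy for these transforms, a factorization of their ratios, Cauchy-Pexider equations, and a second order hypergeometric difference equation, which is solved separately for $\alpha<1$, $\alpha=1$ and $\alpha>1$. Gyotoku \cite{Gyo} later gave a short argument based on Bol's bound for the rank of a planar web, under the additional assumption that the four laws have positive continuous densities. The proof below keeps the hypotheses of Theorem \ref{charac} and uses none of these tools. It rests on one limit theorem for the ordinary Laplace transform.

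Section \ref{tools} collects elementary facts about the map and about Laplace transforms. The limit theorem is proved in Section \ref{boundary}, where we also discuss its antecedents. Theorem \ref{charac} is deduced in Section \ref{proof}. The degenerate maps with $\beta\in\{0,\infty\}$, which are the subject of separate results in \cite{KLPW}, are not considered here.

\section{Symmetries of the map and Laplace transforms}\label{tools}

Throughout, $c=\beta/\alpha\neq1$. We write $(u,v)=F^{(\alpha,\beta)}(x,y)$, or $u(x,y)$ and $v(x,y)$ when the arguments matter. Formula \eqref{Fab} reads
\begin{equation}\label{ratios}
\frac uy=\frac{c+t}{1+t},\qquad \frac vx=\frac{c^{-1}+\tau}{1+\tau},\qquad\text{where}\quad t=x\,\frac{1+\beta y}{1+y},\quad \tau=y\,\frac{1+\alpha x}{1+x}.
\end{equation}
It has the following consequences.
\begin{enumerate}
\item[(F1)] The ratio $u/y$ lies between $1$ and $c$, and $v/x$ lies between $1$ and $c^{-1}$. Uniformly in $x$, we have $v/x\to c^{-1}$ as $y\to0$ and $v/x\to1$ as $y\to\infty$.
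\item[(F2)] For fixed $y$, as $x\to0$,
\[
u\to cy\qquad\text{and}\qquad \frac vx\to g(y):=\frac{1+cy}{c(1+y)}.
\]
The function $g$ is strictly monotone, with values between $1$ and $c^{-1}$.
\item[(F3)] The coordinate $u$ increases in $y$, and $v$ increases in $x$. If $c>1$, then $u$ decreases in $x$ and $v$ increases in $y$; if $c<1$, these last two directions are reversed. All the monotonicities are strict.
\end{enumerate}
Only the first sentence of (F3) is not visible in \eqref{ratios}. It holds because, by \eqref{Fab}, $u=\frac{y}{A_1+A_2y}\,(A_3+A_4y)$ with positive $A_i$ depending only on $x$, and similarly for $v$.

Call $(X,Y,U,V)$ an \emph{$(\alpha,\beta)$-model} if it satisfies the hypotheses of Theorem \ref{charac}.

\begin{lemma}\label{sym}
If $(X,Y,U,V)$ is an $(\alpha,\beta)$-model, then the swapped quadruple $(Y,X,V,U)$ is a $(\beta,\alpha)$-model, and the inverted quadruple
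\[
(X^*,Y^*,U^*,V^*):=\left(\frac1{\alpha X},\,\frac1{\beta Y},\,\frac1{\alpha U},\,\frac1{\beta V}\right)
\]
is an $(\alpha,\beta)$-model.
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{Fab}. Replacing $(x,y)$ by $(\frac1{\alpha x},\frac1{\beta y})$ in \eqref{ratios} turns $t$ into $c/t$, and therefore $u$ into $\frac1{\beta y}\,\frac{c(1+t)}{c+t}=\frac1{\alpha u}$. Symmetrically, $v$ turns into $\frac1{\beta v}$.
\end{proof}

For a positive random variable $W$ let $L_W(z)=\E\,e^{-zW}$, $\Re z>0$. We need the following standard fact.

\begin{lemma}\label{abel}
Suppose that $\P(W<\varepsilon)>0$ for all $\varepsilon>0$. Let $h$ be a Borel function on $(0,\infty)$ such that $h(w)e^{-w}$ is bounded and $h(0+)$ exists. Then
\[
\lim_{s\to\infty}\frac{\E\left[h(W)e^{-sW}\right]}{L_W(s)}=h(0+).
\]
\end{lemma}

\begin{proof}
Subtracting a constant, assume $h(0+)=0$. For $\delta>0$, the event $\{W\le\delta\}$ contributes at most $\sup_{(0,\delta]}|h|$ to the absolute value of the ratio. Its complement contributes $O(e^{-s\delta})$ to the numerator, while $L_W(s)\ge e^{-s\delta/2}\,\P(W<\delta/2)$. Let $s\to\infty$ and then $\delta\to0$.
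\end{proof}

\section{\texorpdfstring{The boundary $x=0$}{The boundary x=0}}\label{boundary}

Fix an $(\alpha,\beta)$-model $(X,Y,U,V)$. Weighting the probability by $e^{-sV}$ does not change the law of $U$. For large $s$, however, this weight pushes $X$ to $0$, where $U$ is close to $cY$. This leads to the following result.

\begin{theorem}\label{key}
There exist $p\in\mathbb R$ and $K>0$ such that
\begin{equation}\label{RV}
\lim_{s\to\infty}\frac{L_X(rs)}{L_X(s)}=r^{-p},\qquad r>0,
\end{equation}
and, for every bounded continuous $f$ on $(0,\infty)$,
\begin{equation}\label{tilt}
\E f(U)=K\,\E\left[f(cY)\left(\frac{1+Y}{1+cY}\right)^{p}\right].
\end{equation}
\end{theorem}

We call $p$ the \emph{index} of $X$. Two lemmas prepare the proof.

\begin{lemma}\label{support}
For $W\in\{X,Y,U,V\}$ and $\varepsilon>0$, both $\P(W<\varepsilon)$ and $\P(W>1/\varepsilon)$ are positive.
\end{lemma}

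\begin{proof}
By (F1) and Lemma \ref{sym}, it is enough to show that $x_0:=\inf\supp X$ is $0$. Suppose that $x_0>0$. Choose $y_0$ such that $\supp Y$ has points on both sides of $y_0$, and put $(u_0,v_0)=F^{(\alpha,\beta)}(x_0,y_0)$. By continuity, $F^{(\alpha,\beta)}(x_0,y)$ belongs to the support of $(U,V)$ for every $y\in\supp Y$. By (F3), each of $\{U<u_0\}$, $\{U>u_0\}$ and $\{V<v_0\}$ therefore has positive probability. On the other hand, since $X\ge x_0$, (F3) gives almost surely
\begin{align*}
U>u_0\ \Longrightarrow\ Y>y_0\ \Longrightarrow\ V>v_0\qquad&\text{if }c>1,\\
U<u_0\ \Longrightarrow\ Y<y_0\ \Longrightarrow\ V>v_0\qquad&\text{if }c<1.
\end{align*}
Either line contradicts the independence of $U$ and $V$.
\end{proof}

\begin{lemma}\label{compare}
For each $r>0$, the function $s\mapsto L_X(rs)/L_V(s)$ is bounded and bounded away from $0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
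Fix $r_1<r_2$ strictly between $1$ and $c^{-1}$. By (F1), for small $\varepsilon$ we have $V\le r_1X$ on one of the events $\{Y<\varepsilon\}$, $\{Y>1/\varepsilon\}$; call it $A$. As $U/Y$ lies between $1$ and $c$, we likewise have $V\ge r_2X$ on one of the events $\{U<\varepsilon\}$, $\{U>1/\varepsilon\}$; call it $B$. Both have positive probability by Lemma \ref{support}. Since $A$ is independent of $X$ and $B$ is independent of $V$,
\begin{equation}\label{sandwich}
\P(A)\,L_X(r_1s)\le L_V(s)\qquad\text{and}\qquad \P(B)\,L_V(s)\le L_X(r_2s),\qquad s>0.
\end{equation}
Thus $L_X(r_1s)/L_X(r_2s)$ is bounded in $s$. Iterating, and using that $L_X$ decreases, we see that $L_X(rs)/L_X(r's)$ is bounded in $s$ for any $r,r'>0$. Together with \eqref{sandwich}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Put $\varphi_s(z)=L_X(sz)/L_V(s)$ for $s>0$ and $\Re z>0$. We first show that, for bounded continuous $f$,
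\begin{equation}\label{limit}
\E f(U)=\lim_{s\to\infty}\E\left[f(cY)\,\varphi_s(g(Y))\right].
\end{equation}
The two independence assumptions give
\begin{equation}\label{diff}
\E f(U)-\E\left[f(cY)\,\varphi_s(g(Y))\right]=\frac{\E\left[f(U)e^{-sV}-f(cY)e^{-sXg(Y)}\right]}{L_V(s)}.
\end{equation}
Let $\kappa=\frac12\min\{1,c^{-1}\}$. Both $V/X$ and $g(Y)$ are at least $2\kappa$, so by the mean value theorem
\[
\left|e^{-sV}-e^{-sXg(Y)}\right|\le\left|\tfrac VX-g(Y)\right|sXe^{-2\kappa sX}\le\kappa^{-1}\left|\tfrac VX-g(Y)\right|e^{-\kappa sX}.
\]
Hence the numerator in \eqref{diff} is at most $\E[h(X)e^{-\kappa sX}]$ in absolute value, where
\[
h(x)=\E\left|f(u(x,Y))-f(cY)\right|+\kappa^{-1}\|f\|_\infty\,\E\left|\tfrac{v(x,Y)}{x}-g(Y)\right|.
\]
The function $h$ is bounded, and $h(0+)=0$ by (F2) and dominated convergence. By Lemmas \ref{abel} and \ref{support} the numerator is $o(L_X(\kappa s))$, which is $o(L_V(s))$ by Lemma \ref{compare}. This proves \eqref{limit}.

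Next we show that $\varphi_s$ converges. These functions are holomorphic, and $|\varphi_s(z)|\le\varphi_s(r)$ for $\Re z\ge r>0$, so by Lemma \ref{compare} they are locally bounded, uniformly in $s$. By Montel's theorem, every sequence $s_n\to\infty$ has a subsequence along which $\varphi_{s_n}$ converges locally uniformly to a holomorphic function $\varphi$. Since $g(Y)$ stays in a compact subset of $(0,\infty)$, \eqref{limit} yields
\begin{equation}\label{phi}
\E f(U)=\E\left[f(cY)\,\varphi(g(Y))\right].
\end{equation}
Thus $\varphi\circ g$ is a continuous density of the law of $U/c$ with respect to the law of $Y$. This determines $\varphi$ on $g(\supp Y)$, a set which accumulates at $g(0+)=c^{-1}$ by Lemma \ref{support}. By the identity theorem, $\varphi$ does not depend on the subsequence. Therefore $\varphi_s\to\varphi$ as $s\to\infty$.

Finally, $\varphi>0$ on $(0,\infty)$ by Lemma \ref{compare}, and
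\[
\psi(r):=\frac{\varphi(r)}{\varphi(1)}=\lim_{s\to\infty}\frac{L_X(rs)}{L_X(s)},\qquad r>0.
\]
The last expression shows that $\psi(rr')=\psi(r)\psi(r')$. Being continuous and positive, $\psi(r)=r^{-p}$ for some real $p$. This is \eqref{RV}, and \eqref{phi} becomes \eqref{tilt} with $K=c^{p}\varphi(1)$.
\end{proof}

\subsection{Discussion of known results}
The last step above is the classical argument from Karamata's theory of regular variation; see \cite[Section VIII.8]{Feller}. The weight $g(Y)^{-p}$ in \eqref{tilt} is the one familiar from Breiman's lemma \cite{Breiman} on the tail of a product of independent variables. A version of that lemma in which one factor may depend on the other, as $V/X$ depends on $X$ here, is \cite[Theorem 3]{WR}. In those results regular variation is a hypothesis, whereas in Theorem \ref{key} it is forced by the independence of $U$ and $V$. Converses of a different kind, in which the product is assumed to vary regularly, are studied in \cite{JMRS}. None of these results is invoked in our proofs.

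\section{Proof of Theorem \ref{charac}}\label{proof}

\subsection*{Overview of the proof}
By Lemma \ref{sym}, Theorem \ref{key} applies at each of the four sides of the quadrant. Let
\[
p,\quad q,\quad \tilde p,\quad \tilde q\qquad\text{be the indices of}\qquad X,\quad X^*,\quad Y,\quad Y^*,
\]
respectively. Inverting the model exchanges $p$ with $q$ and $\tilde p$ with $\tilde q$. Swapping it exchanges $(p,q)$ with $(\tilde p,\tilde q)$. In Subsection \ref{scaling}, the sides $x=0$ and $x=\infty$ give a scaling equation. In Subsection \ref{identify}, the side $y=0$ selects its solution, which identifies the laws of $Y$ and $U$. Subsection \ref{match} obtains the rest by symmetry. The sign $\propto$ denotes equality up to a positive constant factor.

\subsection{A scaling equation}\label{scaling}
Write \eqref{tilt} for the inverted model, with the test function $w\mapsto f(\frac1{\alpha w})$. Since $cY^*=\frac1{\alpha Y}$ and $\frac{1+Y^*}{1+cY^*}=\frac1c\,\frac{1+\beta Y}{1+\alpha Y}$, we obtain a constant $K'>0$ such that, for all bounded continuous $f$,
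\begin{equation}\label{tilt2}
\E f(U)=K'\,\E\left[f(Y)\left(\frac{1+\beta Y}{1+\alpha Y}\right)^{q}\right].
\end{equation}
Define
\[
\Lambda(s)=\E\left[(1+Y)^p(1+\beta Y)^qe^{-sY}\right],\qquad s>0,
\]
and take $f(u)=(1+u)^p(1+\alpha u)^qe^{-su}$ in both \eqref{tilt} and \eqref{tilt2}. As $\alpha c=\beta$, the result is
\begin{equation}\label{scale}
K\Lambda(cs)=\E\left[(1+U)^p(1+\alpha U)^qe^{-sU}\right]=K'\Lambda(s),\qquad s>0.
\end{equation}

\subsection{\texorpdfstring{Identification of the laws of $Y$ and $U$}{Identification of the laws of Y and U}}\label{identify}
By Lemmas \ref{abel} and \ref{support}, $\Lambda(s)/L_Y(s)\to1$ as $s\to\infty$. Hence \eqref{RV}, applied to $Y$, gives $\Lambda(rs)/\Lambda(s)\to r^{-\tilde p}$. By \eqref{scale}, this ratio is unchanged when $s$ is multiplied by $c$. Letting $c^n\to\infty$ with $n\in\mathbb Z$, which is possible because $c\ne1$, we find
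\[
\frac{\Lambda(r)}{\Lambda(1)}=\frac{\Lambda(rc^n)}{\Lambda(c^n)}\longrightarrow r^{-\tilde p},\qquad r>0.
\]
So $\Lambda(s)=\Lambda(1)s^{-\tilde p}$. Since $\Lambda$ is strictly decreasing, $\tilde p>0$, and
\[
\Lambda(s)\propto\int_0^\infty e^{-sy}\,y^{\tilde p-1}\,dy .
\]
A measure on $(0,\infty)$ whose Laplace transform is finite for all $s>0$ is determined by that transform. In view of the definition of $\Lambda$ and of \eqref{scale}, $Y$ and $U$ therefore have densities
\begin{equation}\label{YU}
f_Y(y)\propto\frac{y^{\tilde p-1}}{(1+y)^p(1+\beta y)^q},\qquad f_U(u)\propto\frac{u^{\tilde p-1}}{(1+u)^p(1+\alpha u)^q}.
\end{equation}

\subsection{Matching of parameters and end of the proof}\label{match}
The conclusions $\tilde p>0$ and \eqref{YU} hold in every model. By Lemma \ref{sym}, all four indices are thus positive, and the swapped model gives
\begin{equation}\label{XV}
f_X(x)\propto\frac{x^{p-1}}{(1+x)^{\tilde p}(1+\alpha x)^{\tilde q}},\qquad f_V(v)\propto\frac{v^{p-1}}{(1+v)^{\tilde p}(1+\beta v)^{\tilde q}}.
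\end{equation}
The density of $Y^*=1/(\beta Y)$ can be computed from \eqref{YU} for the inverted model, or by a change of variable in $f_Y$. The two answers are proportional to
\[
\frac{y^{\tilde q-1}}{(1+y)^q(1+\beta y)^p}\qquad\text{and}\qquad\frac{y^{p+q-\tilde p-1}}{(1+y)^q(1+\beta y)^p},
\]
whence $p+q=\tilde p+\tilde q$. Set
\[
a=\frac{q+\tilde q}2,\qquad b=\frac{p+\tilde p}2,\qquad \lambda=\frac{p-\tilde p}2=\frac{\tilde q-q}2 .
\]
Then $(p,\tilde p,q,\tilde q)=(b+\lambda,\,b-\lambda,\,a-\lambda,\,a+\lambda)$, and positivity of the indices means that $|\lambda|<\min\{a,b\}$. Comparing \eqref{YU} and \eqref{XV} with \eqref{dens}, we obtain \eqref{XY} and \eqref{UV}. \qed

\end{document}
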